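\documentclass[12pt]{article}

\usepackage[top=1.3in, bottom=1.3in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hp}{\mathbb H_+}
\newcommand{\Hc}{\overline{\mathbb H}_+}

\begin{document}
\title{On the spectral measure of the dyadic Schreier graph of the Thompson group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The Schreier graphs of the Thompson group $F$ were first studied in connection with the amenability problem for $F$, a negative solution of which appeared in 2026 (see \cite{KL}). The basic example is the graph $\Upsilon$ of the action of $F$ on the orbit of $\tfrac12\in[0,1]$. Savchuk \cite{Sav} showed that it is a binary tree with some edges subdivided and with infinite rays attached. Kaimanovich \cite{Kai} used this description to prove that $F$ is not Liouville.

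Dudko and Grigorchuk \cite[Theorem 1]{DG} determined the spectral measure of $\Upsilon$ at the vertex $\tfrac12$ for arbitrary nonzero real weights on the two generators. It is supported on finitely many intervals and has a continuous, piecewise analytic density, expressed through a root of a cubic equation. Their analysis of the cubic uses Cardano's formulas, a deformation in the weights and the spectral parameter, the singularities of Cauchy--Stieltjes transforms, a theorem of Silverstein and Choi, and the elimination of radicals from the discriminant.

This article gives a shorter proof, based on the single identity \eqref{EqKey}. The identity attaches to each root in the upper half-plane a point of the unit ball of $\mathbb C^2$. It follows in a few lines that such a root is unique and simple, and that the denominator of the density does not vanish. At an endpoint of the support, with three explicit exceptions, the point lies on the real unit circle, and each of six arcs of the circle accounts for at most one endpoint. A closer look at the arcs gives a fact not contained in \cite{DG}: the support consists of at most two intervals.

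The cubic and the formula for the density are due to \cite{DG}. We rederive them from the same decomposition of the graph, using resolvents in place of generating series. The closest general result is that of Keller, Lenz and Warzel \cite{KLW} on trees of finite cone type, proved by hyperbolic contraction estimates and Milnor's theorem on real algebraic sets. It assumes a primitive substitution matrix with positive diagonal, and both conditions fail for $\Upsilon$. The idea of bounding Green functions by taking imaginary parts in their recursion appears in \cite[Section 5.1]{KLW}. Proving uniqueness by subtracting two equations and applying the Cauchy--Schwarz inequality is a familiar device of random matrix theory (see \cite{SB,SC}). No result of these papers is used in the proofs below.

Section \ref{SecPrelim} contains the definitions and the statements. The cubic is derived in Section \ref{SecGreen} and analyzed in Section \ref{SecProof}.

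\section{Preliminaries and the main results}\label{SecPrelim}
\subsection{Thompson group $F$.}
The group $F$ is generated by two piecewise linear homeomorphisms $a,b$ of $[0,1]$. The map $a$ equals $\tfrac x2$, $x-\tfrac14$, $2x-1$ on $[0,\tfrac12]$, $[\tfrac12,\tfrac34]$, $[\tfrac34,1]$ respectively. The map $b$ is the identity on $[0,\tfrac12]$ and equals $\tfrac12a(2x-1)+\tfrac12$ on $[\tfrac12,1]$.

Following \cite{Kai}, identify $(0,1)$ with $\mathbb R$ by the homeomorphism which sends the points $\ldots,\tfrac18,\tfrac14,\tfrac12,\tfrac34,\tfrac78,\ldots$ to $\ldots,-2,-1,0,1,2,\ldots$ and is affine between them. In the new coordinate the point $\tfrac12$ becomes $0$, and
\begin{equation}\label{EqAB}
a(x)=x-1,\qquad
b(x)=\begin{cases}x,&x\leqslant0,\\ x/2,&0\leqslant x\leqslant2,\\ x-1,&x\geqslant2.\end{cases}
\end{equation}

\subsection{Laplace type operators and spectral measures.}
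Throughout, $\alpha,\beta$ are nonzero real numbers and $\gamma=\alpha+\beta$. The generators permute the vertices of $\Upsilon$ and so act unitarily on $l^2(\Upsilon)$. The operator
$$H=\alpha(a+a^{-1})+\beta(b+b^{-1})$$
is self-adjoint, and $\|H\|\leqslant2|\alpha|+2|\beta|$. Let $\mu$ be its spectral measure with respect to the delta function of the original point $\tfrac12$, that is, $\delta_0$ in the new coordinate.

Write $\Hp=\{z\in\mathbb C:\im z>0\}$ and
$$W(z)=((H-z)^{-1}\delta_0,\delta_0)=\int\frac{\dd\mu(t)}{t-z},\qquad z\in\Hp.$$
By the Stieltjes inversion formula, the measures $\frac1\pi\im W(t+i\epsilon)\,\dd t$ converge weakly to $\mu$ as $\epsilon\downarrow0$. In particular, if $W$ extends continuously to $\Hc$, then $\mu$ has the density $\frac1\pi\im W$.

\subsection{Main results.}
For real $z$ set
\begin{equation}\label{EqPQ}
P(z)=\tfrac z2+\tfrac12\sqrt{z^2-4\gamma^2},\qquad
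Q(z)=\tfrac z2+\beta+\tfrac12\sqrt{(z-2\beta)^2-4\alpha^2}.
\end{equation}
The root of a negative number is taken in $\Hp$. The root of a positive number is given the sign of $z$ in $P$ and the sign of $z-2\beta$ in $Q$. These are the functions $P_*,Q_*$ of \cite{DG}. Let $\Sigma$ be the set of $z\in\mathbb R$ for which the equation
\begin{equation}\label{EqCubic}
\beta^4v^3+\beta^2(P+Q)v^2+(PQ+\beta^2-\alpha^2)v+P=0,
\end{equation}
with $P=P(z)$ and $Q=Q(z)$, has a root in $\Hp$.

\begin{Th}[Dudko--Grigorchuk]\label{ThMain}
For $z\in\Sigma$ the root $V(z)\in\Hp$ of \eqref{EqCubic} is unique, and $V$ extends continuously to $\overline\Sigma$. The measure $\mu$ is absolutely continuous. Its support is $\overline\Sigma$ and is a finite union of closed intervals. On the support the density of $\mu$ equals
\begin{equation}\label{EqDensity}
\rho(z)=\im\frac{V(z)}{\pi(1+\beta V(z))^2}.
\end{equation}
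The density is continuous on $\mathbb R$ and real analytic outside a finite set.
\end{Th}

The proof also yields bounds which do not depend on the weights.

\begin{Prop}\label{PropTwo}
The support of $\mu$ consists of at most two intervals, and the density is real analytic outside a set of at most five points.
\end{Prop}
\noindent Two intervals do occur, for instance when $\alpha=-1$ and $\beta=1$ \cite[Proposition 6]{DG}.

\section{The weighted tree and its Green functions.}\label{SecGreen}
\subsection{The graph $\Upsilon$ as a weighted tree.}
Define the parent of a dyadic rational $x\neq0$ to be $x+1$ if $x<0$, $2x$ if $0<x<1$, and $x-1$ if $x\geqslant1$. The shifts lead into $[0,1)$ and each doubling lowers the denominator, so every chain of parents ends at $0$. This makes $\mathbb Z[\tfrac12]$ a tree with root $0$. By \eqref{EqAB}, this tree is $\Upsilon$ with loops erased and double edges merged, and the matrix entries $h_{xy}=h_{yx}$ of $H$ are as follows (all others vanish).
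$$
\begin{array}{c|c|c|c|c}
\text{vertex }x&h_{xx}&\text{children }y&h_{xy}&G_x\\ \hline
x<0&2\beta&x-1&\alpha&q\\
x=0&2\beta&-1,\;\;1&\alpha,\;\alpha&W\\
0<x<1&0&x-1,\;\;x+1,\;\;x/2&\alpha,\;\alpha,\;\beta&V\\
1\leqslant x<2&0&x+1,\;\;x/2&\gamma,\;\beta&U\\
x\geqslant2&0&x+1&\gamma&p
\end{array}
$$
The last column names the Green functions $G_x(z)=((H_x-z)^{-1}\delta_x,\delta_x)$, where $H_x$ is the compression of $H$ to the subtree formed by $x$ and its descendants. The row of a vertex determines the rows of its children, so $G_x$ depends only on the row of $x$. By the spectral theorem, each $G_x$ is an analytic map from $\Hp$ to $\Hp$.

\subsection{Computing the Green functions.}
\begin{Lm}\label{LmGreen}
The functions $P,Q$ extend to continuous maps $\Hc\to\Hc$ such that on $\Hp$
\begin{equation}\label{EqVW}
-\frac1V=Q+\beta^2V-\frac{\alpha^2}{P+\beta^2V},\qquad W=\frac V{(1+\beta V)^2}.
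\end{equation}
\end{Lm}
\begin{proof}
Let $z\in\Hp$ and $(H_x-z)\varphi=\delta_x$, so that $\varphi(x)=G_x$. Restricting this equation to the subtree of a child $y$ gives $\varphi(y)=-h_{xy}G_yG_x$. Evaluating it at $x$ then gives the standard recursion
$$-1/G_x=z-h_{xx}+\sum_yh_{xy}^2G_y,$$
where $y$ runs over the children of $x$. Put $P=z+\gamma^2p$ and $Q=z+\alpha^2q$; both lie in $\Hp$. For the three middle rows of the table the recursion reads
$$-1/W=Q-2\beta+\alpha^2U,\qquad-1/V=Q+\beta^2V+\alpha^2U,\qquad-1/U=P+\beta^2V.$$
The last two equations give the first formula in \eqref{EqVW}. The first two give $1/W=1/V+2\beta+\beta^2V$, which is the second.

For the two outer rows the recursion is equivalent to
$$(z+2\gamma^2p)^2=z^2-4\gamma^2,\qquad(z-2\beta+2\alpha^2q)^2=(z-2\beta)^2-4\alpha^2.$$
Hence $P,Q$ are given on $\Hp$ by \eqref{EqPQ}, with both square roots in $\Hp$. For $c\in\mathbb R$ and $w\in\Hp$, the square root of $w^2-c^2$ lying in $\Hp$ is $\sqrt{w-c}\,\sqrt{w+c}$, where both factors have argument in $[0,\tfrac\pi2]$. This product is continuous on $\Hc$, and on $\mathbb R$ it obeys the conventions stated after \eqref{EqPQ}.
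\end{proof}

\section{Proofs of Theorem \ref{ThMain} and Proposition \ref{PropTwo}.}\label{SecProof}
\subsection{Roots in the upper half-plane.}
Fix $z\in\Hc$. For $v\notin\{0,-P/\beta^2\}$, in particular for $v\in\Hp$, put
$$u=-\frac1{P+\beta^2v},\qquad f(v)=Q+\beta^2v+\alpha^2u+\frac1v,\qquad\xi=\beta v,\qquad\eta=\alpha\beta uv.$$
The left side of \eqref{EqCubic} equals
\begin{equation}\label{EqFactor}
(P+\beta^2v)(\beta^2v^2+Qv+1)-\alpha^2v=v(P+\beta^2v)f(v).
\end{equation}
Thus, by Lemma \ref{LmGreen}, the Green function $V(z)$ is a root of \eqref{EqCubic} when $z\in\Hp$.

Since $\im u=|u|^2(\im P+\beta^2\im v)$, the imaginary part of the equation $f(v)=0$, multiplied by $|v|^2$, is
\begin{equation}\label{EqKey}
\bigl(1-|\xi|^2-|\eta|^2\bigr)\im v=|v|^2\bigl(\im Q+\alpha^2|u|^2\im P\bigr).
\end{equation}

\begin{Lm}\label{LmRoot}
For $z\in\Hc$ the equation \eqref{EqCubic} has at most one root in $\Hp$, counted with multiplicity. Such a root satisfies $|\xi|^2+|\eta|^2\leqslant1$.
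\end{Lm}
\begin{proof}
The inequality holds because the right side of \eqref{EqKey} is nonnegative. For distinct $v_1,v_2\in\Hp$ we have $u_1-u_2=\beta^2u_1u_2(v_1-v_2)$, whence
$$\frac{f(v_1)-f(v_2)}{v_1-v_2}=\frac{\xi_1\xi_2+\eta_1\eta_2-1}{v_1v_2}.$$
For $v_1=v_2$ the right side is $f'(v_1)$. So two distinct roots, or a multiple root $v_1=v_2$, would give $\xi_1\xi_2+\eta_1\eta_2=1$. But the argument of $\xi_1\xi_2=\beta^2v_1v_2$ lies in $(0,2\pi)$, and so, by the Cauchy--Schwarz inequality,
\[\re(\xi_1\xi_2+\eta_1\eta_2)<|\xi_1\xi_2|+|\eta_1\eta_2|\leqslant1.\qedhere\]
\end{proof}

\subsection{Boundary values.}
Let $B=\{-2\gamma,\,2\gamma,\,2\beta-2\alpha\}$ be the set of zeros of the two radicands in \eqref{EqPQ}. The functions $P,Q$ are real analytic on $\mathbb R\setminus B$.

\begin{Lm}\label{LmBoundary}
The Green function $V$ extends continuously to $\Hc$, and $|\beta V|<1$ there. Moreover, $\Sigma=\{z\in\mathbb R:\im V(z)>0\}$, and $V$ is real analytic on $\Sigma\setminus B$.
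\end{Lm}
\begin{proof}
Let $z_0\in\mathbb R$. Surround the distinct roots of \eqref{EqCubic} at $z_0$ by disjoint open discs of radius $\epsilon$. By continuity of roots, $V$ maps a small half-disc $\{z\in\Hp:|z-z_0|<r\}$ into the union of these discs, and by connectedness into one of them. As $\epsilon$ is arbitrarily small, $V$ has a limit at $z_0$. These limits extend $V$ to a continuous map $\Hc\to\Hc$ which solves \eqref{EqCubic}.

On $\Hp$ the inequality of Lemma \ref{LmRoot} can be written as
$$|\beta V|^2\leqslant\frac{|P+\beta^2V|^2}{|P+\beta^2V|^2+\alpha^2}.$$
By continuity it holds on $\Hc$, and its right side is less than $1$.

If $\im V(z_0)>0$, then $z_0\in\Sigma$ by definition. Conversely, let $v_0\in\Hp$ be a root of \eqref{EqCubic} at $z_0$. It is simple, so the implicit function theorem gives a root $\psi(P(z),Q(z))\in\Hp$ for all $z\in\Hc$ near $z_0$, equal to $v_0$ at $z_0$, with $\psi$ holomorphic. By uniqueness, $V=\psi(P,Q)$ near $z_0$ in $\Hp$, and hence in $\Hc$. Therefore $V(z_0)=v_0$, and $V$ is real analytic at $z_0$ if $z_0\notin B$.
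\end{proof}

\begin{Rem}
The value $-1/\beta$ does have to be excluded, since it is a root of \eqref{EqCubic} at the branch point $z=2\gamma$. In \cite[Subsection 4.3]{DG} it is excluded on the ground that $W$ would have a multiple pole, which presupposes that $V$ is analytic at the point in question. The bound $|\beta V|<1$ covers the branch points as well.
\end{Rem}

\subsection{Endpoints.}
Let $\Omega\subset\mathbb R$ be the open set where both radicands in \eqref{EqPQ} are positive. By the choice of signs, $P$ and $Q$ are real and strictly increasing on the whole of $\Omega$. The set $\Sigma$ is open by Lemma \ref{LmBoundary}, so $\partial\Sigma=\overline\Sigma\setminus\Sigma$.

\begin{Lm}\label{LmEnds}
One has $\mathbb R\setminus(\Sigma\cup B)\subset\Omega$, and $\partial\Sigma\setminus B$ has at most six points.
\end{Lm}
\begin{proof}
On $\mathbb R\setminus B$ we have $P\neq0$, since $P(z)=0$ forces $z=\gamma=0$. The left side of \eqref{EqFactor} then shows that neither $0$ nor $-P/\beta^2$ is a root of \eqref{EqCubic}. So for $v=V(z)$ the quantities $u,\xi,\eta$ are nonzero continuous functions of $z\in\mathbb R\setminus B$, and \eqref{EqKey} holds. If $z\notin\Sigma\cup B$, then $v$ is real, and \eqref{EqKey} gives $\im P=\im Q=0$. Hence $z\in\Omega$, and $\xi,\eta$ are real.

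A point $z\in\partial\Sigma\setminus B$ is therefore a limit of points of $\Sigma\cap\Omega$, at which \eqref{EqKey} gives $|\xi|^2+|\eta|^2=1$. Thus at $z$ we have $(\xi,\eta)=(\cos\theta,\sin\theta)$, with $\theta$ in one of the four open quadrants. Substituting $\beta v=\cos\theta$ and $\alpha u=\tan\theta$ in the definition of $u$ and in $f(v)=0$, we get
\begin{equation}\label{EqTheta}
P(z)=-\alpha\cot\theta-\beta\cos\theta,\qquad
Q(z)=-\alpha\tan\theta-\beta\cos\theta-\frac\beta{\cos\theta}.
\end{equation}
The derivatives of the right sides with respect to $\theta$ are
$$\frac{\alpha+\beta\sin^3\theta}{\sin^2\theta}\qquad\text{and}\qquad-\frac{\alpha+\beta\sin^3\theta}{\cos^2\theta}.$$
The common numerator has at most two zeros on the circle. So the four quadrants split into at most six arcs, on each of which the right sides of \eqref{EqTheta} are strictly monotone in opposite directions. Since $P$ and $Q$ both strictly increase on $\Omega$, two different points $z$ cannot have their angles in the same arc.
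\end{proof}

\subsection{Proof of Theorem \ref{ThMain}.}
By Lemmas \ref{LmRoot} and \ref{LmBoundary}, for $z\in\Sigma$ the only root of \eqref{EqCubic} in $\Hp$ is the boundary value $V(z)$ of the Green function, which is continuous on $\mathbb R$. Since $|\beta V|<1$, the function $W=V/(1+\beta V)^2$ extends continuously to $\Hc$. Hence $\mu$ has the continuous density
$$\rho=\frac1\pi\im\frac V{(1+\beta V)^2}=\frac{(1-|\beta V|^2)\im V}{\pi|1+\beta V|^4}.$$
It is positive on $\Sigma$ and zero elsewhere, so $\supp(\mu)=\overline\Sigma$. The set $\Sigma$ is open and bounded, and its boundary is finite by Lemma \ref{LmEnds}. Therefore $\overline\Sigma$ is a finite union of closed intervals. Finally, $\rho$ is real analytic on $\Sigma\setminus B$ and vanishes outside $\overline\Sigma$, so it is real analytic outside the finite set $B\cup\partial\Sigma$.\qed

\subsection{Proof of Proposition \ref{PropTwo}.}
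Replacing $H$ by $-H$ reflects $\mu$, so we may assume that $\beta>0$. Then
$$J:=\mathbb R\setminus\Omega=[-2|\gamma|,\;2|\alpha|+2\beta].$$
By Lemma \ref{LmEnds} we have $B\subset J\subset\supp(\mu)$ and $\partial\Sigma\setminus B\subset\Omega$. Each component of the support not containing $J$ has two endpoints in $\partial\Sigma\setminus B$. So both assertions follow once we show that $\partial\Sigma\setminus B$ has at most two points.

Let $z$ be such a point. From $z\notin J$ and $|z|\leqslant\|H\|\leqslant2|\alpha|+2\beta$ we get $\alpha<0$ and $z<-2|\gamma|$. By \eqref{EqTheta} and \eqref{EqPQ},
$$(\alpha+\beta\sin\theta)\cot\theta=-P(z)>|\gamma|.$$
If $\alpha+\beta\sin\theta\geqslant0$, then $\sin\theta>0$ and the left side is at most $\beta+\alpha/\sin\theta\leqslant\gamma$, which is impossible. Hence $\alpha+\beta\sin\theta<0$ and $\cot\theta<0$. These conditions define the fourth quadrant and one arc of the second quadrant, and $\alpha+\beta\sin^3\theta<0$ on both. As in the proof of Lemma \ref{LmEnds}, each of these two arcs accounts for at most one point $z$.\qed

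\end{document}
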